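\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\grad}{grad}

\title{Nonlinear AdS$_3$/AdS$_2$ degression of higher--spin gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

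\begin{document}
\maketitle

\begin{abstract}
We carry out the AdS$_3$/AdS$_2$ dimensional degression for interacting massless higher--spin fields. For any split real simple gauge algebra, the whole vacuum sector of Chern--Simons higher--spin gravity is equivalent, as a Hamiltonian system, to two Toda theories on global AdS$_2$. No restriction is placed on the amplitude of the fields. Equivalently, each spin leaves one Klein--Gordon field and one Proca field, and we give their interacting Lagrangian and the Kaluza--Klein ansatz in closed form. The proof uses Wilson lines along the slicing direction, an energy estimate, and a reconstruction of the boundary currents from the AdS$_2$ Cauchy data.
\end{abstract}

\section{Introduction}\label{s:intro}

We consider the dimensional degression of interacting massless fields in AdS$_3$. The degression \cite{AV} is a Kaluza--Klein reduction along the noncompact coordinate $z$ of the slicing
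\begin{equation}\label{metric}
ds^2(\text{AdS}_3)=\cosh^2z\;ds^2(\text{AdS}_2)+dz^2\,,\qquad
ds^2(\text{AdS}_2)=\frac{-dt^2+d\sigma^2}{\sin^2\sigma}\,,\quad 0<\sigma<\pi\,.
\end{equation}
For free fields the outcome is known. A Fronsdal field of spin $s$ leaves only a Klein--Gordon field and a Proca field, both with lowest energy $s$. This was shown by Alkalaev and Yan \cite{AY} for $s=2,3$ and by Yan \cite{Yan} for $s\geqslant4$. It was suggested in \cite{AY} that the interacting theory should also degress into finitely many interacting massive excitations. The method of \cite{AY,Yan}, a mode expansion followed by the Schouten identities, applies to the quadratic action only.

In this paper we determine the interacting AdS$_2$ theory. We start from the Chern--Simons theory with gauge algebra $\fg\oplus\fg$, level $k>0$ and asymptotically AdS boundary conditions \cite{Blencowe,CFPT,HR,CFP}. Here $\fg$ is any split real simple Lie algebra with the principal $sl(2)$ embedding. For $\fg=sl(N,\mathbb R)$ the theory couples Fronsdal fields of spins $2,\dots,N$. The degressed theory has two fields $\psi,\tilde\psi$ with values in the Cartan subalgebra $\fh$, and its action is $S_T[\psi]+S_T[\tilde\psi]$, where
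\begin{equation}\label{ST}
S_T[\psi]=-\frac{k}{4\pi}\int d\mu_2\,\Big[\tfrac12\ip{\nabla_\mu\psi}{\nabla^\mu\psi}+V(\psi)\Big]\,,\qquad
V(\psi)=\sum_i c_i\big(e^{-\alpha_i(\psi)}-1+\alpha_i(\psi)\big)\,.
\end{equation}
The $\alpha_i$ are the simple roots, and the constants $c_i>0$ are given with our other conventions in Appendix \ref{a:conv}. This is the Toda theory on a fixed AdS$_2$ background. Its equation of motion (EOM) is
\begin{equation}\label{toda}
\Box\psi=\grad V(\psi)\,.
\end{equation}
The field splits into components $\psi_s$, one for each spin of the AdS$_3$ theory, with masses $m^2=s(s-1)$.

To state the result we need two spaces. On the AdS$_3$ side, each connection is described by its boundary currents $\cW$. We denote by $\cP$ the set of currents of solutions without a conical singularity, and by $\cP_0$ the connected component of AdS$_3$ in $\cP$ (see Section \ref{s:phase}). The vacuum sector is $\cP_0\times\cP_0$. On the AdS$_2$ side, let $\cX$ be the linear space of smooth $2\pi$--periodic $\fh$--valued functions $v(\sigma)$ with
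\begin{equation}\label{X}
v_s(-\sigma)=(-1)^sv_s(\sigma)\,,\qquad v_s(\sigma)=O(\sin^s\sigma)\,.
\end{equation}
A smooth field $\psi(t,\sigma)$ is called \emph{normalizable} if $\psi(t,\cdot)\in\cX$ for all $t$. Such a field is determined by its values on $0<\sigma<\pi$, and \eqref{X} is the behavior of the usual normal modes there.

\paragraph{Theorem.} \emph{For $\cW\in\cP$, let $\psi$ be the field \eqref{psi} built from the Wilson line along $z$.
\begin{enumerate}
\item[(i)] The field $\psi$ is finite everywhere in AdS$_2$ if and only if $\cW\in\cP_0$.
\item[(ii)] The map $\cW\mapsto\psi$ is a bijection from $\cP_0$ onto the set of all normalizable solutions of \eqref{toda}. The map $\cW\mapsto(\psi,\dot\psi)|_{t=0}$ is a homeomorphism from $\cP_0$ onto $\cX\times\cX$.
\item[(iii)] The bijection takes the Chern--Simons symplectic form and energy into those of \eqref{ST}, and it commutes with the AdS$_2$ isometries.
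\item[(iv)] The currents are the boundary values \eqref{bdry} of $\psi$, and the bulk connection is given by the Kaluza--Klein ansatz \eqref{KK}.
\end{enumerate}}

\noindent Applied to both connections, the theorem is the complete nonlinear degression of the vacuum sector. In the variables of \cite{Yan} it gives the Klein--Gordon--Proca action \eqref{KGP}, whose quadratic part has the spectrum found there. All statements are classical and concern smooth fields on global AdS$_3$. Black holes are not covered.

Several ingredients are known. The local solution of the Toda equations by matrix elements of $g(y)^{-1}g(x)$ is due to Leznov and Saveliev \cite{LS}, see also \cite{BFOFW}. Liouville and Toda theories on the conformal boundary of AdS$_3$ appear in \cite{CHvD,dBCHJK,HMR}. The idea of treating Wilson lines as two--dimensional fields comes from de Boer, Haehl, Heller and Myers \cite{dBHHM}, who obtained the Liouville and $sl(3)$ Toda equations on the de Sitter space of boundary intervals. Hul\'ik, Raeymaekers and Vasilakis \cite{HRV} wrote chiral $sl(N)$ solutions as Lax connections of Euclidean Toda fields on a disk. The theory \eqref{ST} has been studied perturbatively in \cite{Ouyang,BT,BL}, where its boundary correlators were matched with those of $W$--currents.

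The closest global result is that of Dorn and Jorjadze \cite{DJ}, see also \cite{Mertens}. They identified the phase space of the Liouville theory on a strip, with Dirichlet (ZZ) boundary conditions, with the vacuum orbit of the Virasoro group. This is the $sl(2)$ case of our statement for one chiral sector. Their argument parametrizes solutions by diffeomorphisms of the circle, which do not exhaust the solutions once higher spins are present. To our knowledge, the global Hamiltonian equivalence for algebras of higher rank, the nonlinear ansatz for the slicing \eqref{metric} and the action \eqref{KGP} are new.

The local solution leaves two problems open. First, the Toda fields are logarithms of matrix elements, and these could vanish for large amplitudes. We exclude this by writing the Chern--Simons energy as the positive Toda energy, which bounds the fields pointwise. Second, the slicing cuts the boundary circle into two arcs. Given AdS$_2$ Cauchy data, it is not evident that the currents on the two arcs join smoothly, or that they obey the nonlinear condition of no conical singularity. We show that the linear conditions \eqref{X} imply both.

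In Section \ref{s:comp} we describe the AdS$_3$ phase space, define the AdS$_2$ fields and find their boundary behavior. In Section \ref{s:elim} we derive the Kaluza--Klein ansatz and reduce the energy and the symplectic form. In Section \ref{s:EOM} we solve the Cauchy problem, complete the proof, and pass to the Klein--Gordon and Proca variables. Appendix \ref{a:conv} contains our conventions and the standard facts that we use. Appendix \ref{a:exp} derives the near--boundary expansion. Appendix \ref{a:ex} treats the spins $2$ and $3$ explicitly.

\section{Component fields and boundary conditions}\label{s:comp}

\subsection{Phase space in AdS$_3$}\label{s:phase}

Let $(\rho,t,\theta)$ be global coordinates, $x^\pm=t\pm\theta$, and let $E,H,F$ be the principal $sl(2)$ triple. The action is $S_{CS}[\cA]-S_{CS}[\tilde\cA]$ with $S_{CS}=\frac{k}{4\pi}\int\ip{\cA}{d\cA+\frac13[\cA,\cA]}$. By proper gauge transformations, every asymptotically AdS solution can be brought near the boundary to the unique form \cite{CFPT,HR,CFP}
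\begin{equation}\label{DS}
\cA=\cG^{-1}d\cG\,,\qquad \cG=g(x^+)\,e^{\rho H/2}\,,\qquad g^{-1}g'=F+\cW\,,\qquad [E,\cW]=0\,.
\end{equation}
The function $\cW(x)=\sum_s\cW_s(x)$ is smooth and $2\pi$--periodic, and $\cW_s$ is the spin--$s$ current. The connection $\tilde\cA$ is the image of the same expression, with currents $\tilde\cW(x^-)$, under the automorphism $\vartheta$ of Appendix \ref{a:conv}. The two sectors are identical, so we mostly discuss $\cA$.

Global AdS$_3$ has $\cW=\cW_0\equiv-E/4$ and $g=e^{xa_0}$, where $a_0=F-E/4$. Its monodromy $M=e^{2\pi a_0}$ is central. A solution without a conical singularity has the same monodromy, so
\begin{equation}\label{P}
\cP=\{\cW:\ g(x+2\pi)=Mg(x)\}\,.
\end{equation}
We give $\cP$ the $C^\infty$ topology, and $\cP_0$ is the connected component of $\cW_0$. A flat connection on a disk has no moduli, so $\cW$ determines the solution up to proper gauge transformations.

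For a variation $\delta$ within $\cP$, the function $\eta=\delta g\,g^{-1}$ is periodic and obeys $\eta'=\Ad(g)\,\delta\cW$. On flat connections the Chern--Simons form $\frac{k}{2\pi}\int\langle\delta_1\cA\wedge\delta_2\cA\rangle$ reduces to a boundary integral. The symplectic form and the energy measured from AdS$_3$ are
\begin{equation}\label{OmE}
\Omega(\delta_1,\delta_2)=\frac{k}{2\pi}\oint dx\,\ip{\eta_1}{\eta_2'}\,,\qquad
\cE=\frac{k}{2\pi}\oint dx\,\ip{F}{\cW-\cW_0}\,.
\end{equation}
They satisfy $\Omega(\dd_t,\delta)=\delta\cE$.

\subsection{Defining component fields}\label{s:def}

The slicing coordinates are related to the global ones by $e^\rho+\frac14e^{-\rho}=\cosh z/\sin\sigma$ and $\tan\theta=\tanh z\tan\sigma$. Hence the $z$--line through a point $(t,\sigma)$ of AdS$_2$ runs from the boundary point $(t,-\sigma)$ to the boundary point $(t,\sigma)$. We set
\begin{equation}\label{U}
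x=t+\sigma\,,\qquad y=t-\sigma\,,\qquad U(t,\sigma)=g(y)^{-1}g(x)\,.
\end{equation}
Up to the radial factors in \eqref{DS}, $U$ is the Wilson line of $\cA$ along this line. It replaces the integrals over $z$ of the linear theory. For $\tilde\cA$ we use \eqref{U} with $\tilde g$, which amounts to traversing the line in the opposite direction. We regard $U$ as a function of all real $t$ and $\sigma$.

Boundary gauge transformations with values in the unipotent group $N_+$ multiply $U$ by $N_+$ on both sides. The invariants are the minors $\tau_i(U)$ defined in \eqref{tau}. For AdS$_3$, equation \eqref{sl2id} gives $\tau_i(U)=(2\sin\sigma)^{r_i}$. We therefore define
\begin{equation}\label{psi}
f_i=\frac{\tau_i(U)}{(2\sin\sigma)^{r_i}}\,,\qquad \omega_i(\psi)=\log f_i\,,
\end{equation}
where the $\omega_i$ are the fundamental weights. We call $\cW\in\cP$ \emph{regular} if all $f_i>0$ for $0<\sigma<\pi$, and denote the set of regular currents by $\cR$. Part (i) of the theorem states that $\cR=\cP_0$.

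\subsection{Boundary behavior}\label{s:bdry}

We need four properties of these fields.

\begin{enumerate}
\item \emph{Periodicity.} The element $M$ is central, $M^2=1$, and $\tau_i(MU)=(-1)^{r_i}\tau_i(U)$. By \eqref{P} we have $U(t+2\pi,\sigma)=U(t,\sigma)$ and $U(t,\sigma+\pi)=MU(t+\pi,\sigma)$. Hence
\begin{equation}\label{per}
f_i(t+2\pi,\sigma)=f_i(t,\sigma)\,,\qquad f_i(t,\sigma+\pi)=f_i(t+\pi,\sigma)\,.
\end{equation}

\item \emph{Smoothness.} Conjugation by $(\sqrt\sigma)^H$ sends $F$ to $F/\sigma$ and $\cW_s$ to $\sigma^{s-1}\cW_s$. So $\widehat U=(\sqrt\sigma)^{H}U(\sqrt\sigma)^{-H}$ is the value at $\ell=1$ of the solution of
\begin{equation}\label{Uhat}
\widehat U^{-1}\dd_\ell\widehat U=F+\sum_s\sigma^s\,\cW_s(t+\sigma\ell)\,,\qquad \widehat U|_{\ell=-1}=1\,.
\end{equation}
It is real and smooth in $(t,\sigma)$, and it equals $e^{2F}$ at $\sigma=0$. We have $\tau_i(U)=\sigma^{r_i}\tau_i(\widehat U)$ and $\tau_i(e^{2F})=2^{r_i}$, so $f_i$ is smooth across $\sigma=0$ and $f_i(t,0)=1$. By \eqref{per}, the $f_i$ are smooth doubly periodic functions, and they depend continuously on $\cW$. For regular $\cW$ they are positive everywhere. By compactness, \emph{$\cR$ is open in $\cP$.}

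\item \emph{Parity.} For regular $\cW$ and $\sin\sigma\neq0$, the Gauss decomposition \eqref{gauss} reads
\begin{equation}\label{UQ}
U=n_1\,w\,Q\,n_2\,,\qquad Q=(2\sin\sigma)^He^{\psi}\,,\qquad n_1,n_2\in N_+\,.
\end{equation}
Now $U(t,-\sigma)=U(t,\sigma)^{-1}$ and $Q^{-1}w^{-1}=w\,(-2\sin\sigma)^He^{\psi^*}$, where $\psi^*=\sum_s(-1)^s\psi_s$. Uniqueness of the decomposition gives $\psi(t,-\sigma)=\psi(t,\sigma)^*$.

\item \emph{Fall--off.} In Appendix \ref{a:exp} we prove the expansion
\begin{equation}\label{bdry}
\psi_s(t,\sigma)=(2\sigma)^s\,\frac{(s-1)!}{(2s-1)!}\,(-\ad F)^{s-1}\big(\cW-\cW_0\big)_s(t)+O(\sigma^{s+2})\,.
\end{equation}
The leading coefficient has no nonlinear corrections. The behavior at $\sigma=\pi$ follows from \eqref{per}.
\end{enumerate}
Thus $\psi$ is normalizable for every regular $\cW$.

The field $\psi$ is also an AdS$_2$ scalar. A reparametrization $x\to q(x)$ of the boundary circle replaces $g(x)$ by $g(q(x))\,q'(x)^{-H/2}$, up to a right factor in $N_+$. By \eqref{UQ}, it acts as
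\begin{equation}\label{diff}
\psi(x,y)\ \to\ \psi\big(q(x),q(y)\big)+H\log\frac{\sin\frac12\big(q(x)-q(y)\big)}{\sqrt{q'(x)q'(y)}\,\sin\frac12(x-y)}\,.
\end{equation}
The last term vanishes precisely when $q$ preserves the AdS$_2$ metric $-dx\,dy/\sin^2\frac12(x-y)$.

\section{Eliminating the slicing coordinate}\label{s:elim}

Throughout this Section $\cW$ is regular.

\subsection{Kaluza--Klein ansatz}\label{s:KK}

We first recall the standard derivation of the Toda equations \cite{LS,BFOFW}. By \eqref{UQ}, we can define
\begin{equation}\label{ghat}
\hat g=g(x)\,n_2^{-1}=g(y)\,n_1\,w\,Q\,,\qquad L=\hat g^{-1}d\hat g\,.
\end{equation}
The first expression for $\hat g$ gives $L_x\in F+\fb_+$ and $L_y\in\fn_+$. The second gives $L_x\in Q^{-1}\dd_xQ+\fn_-$ and $L_y\in-\Ad(Q^{-1})E+\fb_-$. Together they fix
\begin{equation}\label{Lax}
L_x=F+\tfrac12H\cot\sigma+\dd_x\psi\,,\qquad L_y=-\frac{e^{-\ad\psi}E}{4\sin^2\sigma}\,.
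\end{equation}
For an arbitrary field $\psi$, the curvature of \eqref{Lax} is
\begin{equation}\label{curv}
\dd_xL_y-\dd_yL_x+[L_x,L_y]=\frac{\Box\psi-\grad V(\psi)}{4\sin^2\sigma}\,,
\end{equation}
where we used $\Box=-4\sin^2\sigma\,\dd_x\dd_y$ and \eqref{gradV}. The connection $L$ in \eqref{ghat} is flat, so $\psi$ solves \eqref{toda}.

To restore the $z$--dependence, we apply to $L$ the gauge transformation $e^\Lambda$ with
\begin{equation}
\Lambda=\tfrac12\big(z-\log(2\sin\sigma)\big)H-\tfrac12(1-\zeta)\psi\,,\qquad \zeta=\tanh z\,.
\end{equation}
The result, together with its counterpart for the second sector, is
\begin{equation}\label{KK}
\begin{aligned}
\cA[\psi]={}&\frac{1}{2\sin\sigma}\Big(e^{z}\,e^{\frac12(1-\zeta)\ad\psi}F\,dx-e^{-z}\,e^{-\frac12(1+\zeta)\ad\psi}E\,dy\Big)\\
&+\tfrac12H\,(\cot\sigma\,dt+dz)+\tfrac12\,d(\zeta\psi)+\tfrac12\star d\psi\,,\\[2pt]
\tilde\cA[\tilde\psi]={}&\Theta\big(\cA[\tilde\psi]\big|_{z\to-z}\big)\,.
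\end{aligned}
\end{equation}
Here $\star d\psi=\dd_x\psi\,dx-\dd_y\psi\,dy$, and $\Theta$ is the automorphism of Appendix \ref{a:conv}, which flips the signs of $E$ and $F$. The curvature \eqref{curv} lies in $\fh$, so $e^\Lambda$ does not change it. Therefore \eqref{KK} solves the AdS$_3$ equations if and only if $\psi$ and $\tilde\psi$ solve \eqref{toda}.

The ansatz reproduces the solution we started from. Indeed, $\cA[\psi]=\cG^{-1}d\cG$ with $\cG=\hat g\,e^\Lambda$. At large $|z|$ we have $e^\rho\simeq e^{|z|}/(2\sin\sigma)$, and $n\,e^{\rho H/2}=e^{\rho H/2}(1+O(e^{-\rho}))$ for $n\in N_+$. The two expressions in \eqref{ghat} then give
\begin{equation}
\cG=g(x)\,e^{\rho H/2}\big(1+O(e^{-z})\big)\quad(z\to+\infty)\,,\qquad
\cG=g(y)\,e^{\rho H/2}\,w\,\big(1+O(e^{z})\big)\quad(z\to-\infty)\,.
\end{equation}
This is \eqref{DS} on the two halves of the boundary. The constant $w$ is the rotation of the frame by $\pi$, which appears because $\dd_z$ points inward at $z=-\infty$. The same formulas with $z\to-z$ give the asymptotics of $\tilde\cA$.

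\subsection{Energy}\label{s:energy}

Fix $t$. On this time slice, $\hat g^{-1}\dd_\sigma\hat g=L_x-L_y$ equals
\begin{equation}\label{b}
b=F+\tfrac12H\cot\sigma+p+\frac{e^{-\ad\psi}E}{4\sin^2\sigma}\,,\qquad p=\tfrac12(\dot\psi+\psi')\,.
\end{equation}
By \eqref{ghat}, $b(\sigma)$ is an $N_+$ gauge transform of $F+\cW(t+\sigma)$ wherever $\sin\sigma\neq0$.

For any $b\in F+\fb_+$, the quantity $T[b]=\frac12\ip bb+\frac12\ip{H}{b'}$ is $N_+$ gauge invariant. Indeed, under $\delta b=\kappa'+[b,\kappa]$ with $\kappa\in\fn_+$, its two terms change by $\ip{F}{\kappa'}$ and $-\ip{F}{\kappa'}$. Also $T[F+\cW]=\ip F\cW$. We evaluate $T$ on \eqref{b} using $\ip HH=2\ip EF$ and $\ip{F}{e^{-\ad\psi}E}=\ip EF+V(\psi)-\ip H\psi$. This gives
\begin{equation}\label{T}
\ip{F}{\cW(t+\sigma)-\cW_0}=\tfrac12\ip pp+\frac{V(\psi)}{4\sin^2\sigma}+\tfrac14\cot\sigma\,\ip{H}{\dot\psi}
+\dd_\sigma\big\langle H,\ \tfrac14\cot\sigma\,\psi+\tfrac12p\big\rangle\,.
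\end{equation}
Since $\psi=O(\sin^2\sigma)$, every term is smooth and periodic.

Now integrate over $-\pi<\sigma<\pi$. The total derivative drops out. The involution $*$ preserves $H$, $V$ and the invariant form, so $\cot\sigma\,\ip{H}{\dot\psi}$ and $\ip{\dot\psi}{\psi'}$ are odd in $\sigma$ and drop out too. The remaining terms are even, and we obtain
\begin{equation}\label{energy}
\cE=\frac{k}{4\pi}\int_0^\pi d\sigma\,\Big[\tfrac12|\dot\psi|^2+\tfrac12|\psi'|^2+\frac{V(\psi)}{\sin^2\sigma}\Big]\,.
\end{equation}
This is the Hamiltonian of \eqref{ST}. All three terms are non--negative. For $sl(2)$ the resulting bound $\cE\geqslant0$ is the known one of \cite{BFP}.

The field $\psi$ vanishes at both ends of the interval, so $2|\psi|\leqslant\int_0^\pi|\psi'|\,d\sigma$. The Cauchy--Schwarz inequality and \eqref{energy} then give
\begin{equation}\label{sup}
|\psi(t,\sigma)|^2\leqslant\frac{2\pi^2}{k}\,\cE\qquad\text{for all }t,\sigma\,.
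\end{equation}
Suppose that a sequence of regular currents converges in $\cP$. By \eqref{OmE} its energies are bounded. By \eqref{sup} the functions $f_i=e^{\omega_i(\psi)}$ are then bounded below by a positive constant, and this bound passes to the limit. Hence \emph{$\cR$ is closed in $\cP$.}

\subsection{Symplectic form}\label{s:sympl}

Put $\xi=\eta(x)-\eta(y)$. As $\sigma$ runs over $(0,\pi)$, the points $x$ and $y$ together cover the boundary circle. The terms of $\ip{\xi_1}{\dot\xi_2}-(1\leftrightarrow2)$ that mix $x$ and $y$ add up to
$\dd_\sigma\big[\ip{\eta_1(x)}{\eta_2(y)}-\ip{\eta_2(x)}{\eta_1(y)}\big]$.
The bracket vanishes at $\sigma=0,\pi$, because $\eta(x)=\eta(y)$ there. So \eqref{OmE} becomes
\begin{equation}\label{Om1}
\Omega(\delta_1,\delta_2)=\frac{k}{4\pi}\int_0^\pi d\sigma\,\Big[\ip{\xi_1}{\dot\xi_2}-(1\leftrightarrow2)\Big]\,.
\end{equation}

We compute the integrand in the frame $\hat g$. From \eqref{U} and \eqref{UQ},
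\begin{equation}
Y\equiv\Ad(\hat g^{-1})\,\xi=\Ad(n_2)\big(U^{-1}\delta U\big)=Y^-+\delta\psi+Y^+\,,
\end{equation}
where $Y^-=\Ad\big((wQ)^{-1}\big)(n_1^{-1}\delta n_1)\in\fn_-$ and $Y^+=\delta n_2\,n_2^{-1}\in\fn_+$. Let $D=d+\ad L$. Then $D_xY=\Ad(n_2)\,\delta\cW(x)$ lies in $\fn_+$. The vanishing of its $\fn_-$ and $\fh$ components means that
\begin{equation}
D_xY^-=-[F,\delta\psi]\,,\qquad [F,Y^+]_\fh=-\dd_x\delta\psi\,.
\end{equation}
Since $\fn_\pm$ is orthogonal to $\fb_\pm$, we find
\begin{equation}
\begin{aligned}
\ip{Y_1}{D_xY_2}=\ip{Y_1^-}{D_xY_2^+}&=\dd_x\ip{Y_1^-}{Y_2^+}+\ip{[F,\delta_1\psi]}{Y_2^+}\\
&=\dd_x\ip{Y_1^-}{Y_2^+}+\ip{\delta_1\psi}{\dd_x\delta_2\psi}\,.
\end{aligned}
\end{equation}
Likewise, the second expression in \eqref{ghat} gives $D_yY\in\fn_-$. The same steps with $L_y$ in place of $F$ yield $\ip{Y_1}{D_yY_2}=\dd_y\ip{Y_1^+}{Y_2^-}+\ip{\delta_1\psi}{\dd_y\delta_2\psi}$. Adding the two results and antisymmetrizing, we get
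\begin{equation}
\ip{\xi_1}{\dot\xi_2}-(1\leftrightarrow2)=\ip{\delta_1\psi}{\delta_2\dot\psi}-\ip{\delta_2\psi}{\delta_1\dot\psi}+\dd_\sigma\beta\,,\qquad
\beta=\ip{Y_1^-}{Y_2^+}-\ip{Y_2^-}{Y_1^+}\,.
\end{equation}

The factors $n_1,n_2$ are singular at the boundary, so $\beta$ needs care. It is unchanged when $U$ is conjugated by $(\sqrt\sigma)^H$, and can therefore be computed from $\widehat U$. The Gauss factors of $\widehat U$ are smooth at $\sigma=0$, and $\delta\widehat U=O(\sigma^2)$ by \eqref{Uhat}. Hence $\beta=O(\sigma^4)$. The relation $U(t,\sigma)=MU(t+\pi,\sigma-\pi)$ gives the same conclusion at $\sigma=\pi$. Thus
\begin{equation}\label{Om2}
\Omega(\delta_1,\delta_2)=\frac{k}{4\pi}\int_0^\pi d\sigma\,\Big[\ip{\delta_1\psi}{\delta_2\dot\psi}-\ip{\delta_2\psi}{\delta_1\dot\psi}\Big]\,,
\end{equation}
which is the symplectic form of \eqref{ST}.

\section{Equations of motion}\label{s:EOM}

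So far we have mapped regular AdS$_3$ solutions to AdS$_2$ solutions. We now construct the inverse map.

\subsection{From Cauchy data to currents}\label{s:inv}

Take any $(\psi,v)\in\cX\times\cX$. Define $b(\sigma)$ by \eqref{b} with $p=\frac12(v+\psi')$, and put $Q=(2\sin\sigma)^He^\psi$.

\begin{enumerate}
\item \emph{The poles of $b$ can be gauged away.} Let $u=\exp(\frac12\cot\sigma\,E)$, and write $\check Z=\Ad(u^{-1})Z$. Using the $sl(2)$ commutators, we find
\begin{equation}\label{bu}
b^u\equiv u^{-1}bu+u^{-1}u'=a_0+\check p+\frac{\big(e^{-\ad\check\psi}-1\big)E}{4\sin^2\sigma}\,.
\end{equation}
The operator $(\ad E)^s$ annihilates $\fh_s$. So $\Ad(u^{-1})$ produces a pole of order at most $s-1$ when it acts on $p_s$ or $\psi_s$, and of order at most $s-2$ when it acts on $[\psi_s,E]$. By \eqref{X}, the functions $\check p$, $\check\psi$ and $[\check\psi,E]=\Ad(u^{-1})[\psi,E]$ are smooth, and
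\begin{equation}\label{orders}
\check\psi=O(\sin\sigma)\,,\qquad [\check\psi,E]=O(\sin^2\sigma)\,.
\end{equation}
The numerator in \eqref{bu} is a power series in $\ad\check\psi$ applied to $[\check\psi,E]$. Hence $b^u$ is a smooth function on the whole circle, with values in $F+\fb_+$.

By the Drinfeld--Sokolov lemma of Appendix \ref{a:conv}, a smooth periodic $N_+$ gauge transformation brings $b^u$ to the form $F+\cW$. We denote this current by $J(\psi,v)$. The map $J$ is continuous, and $J(0,0)=\cW_0$.

\item \emph{The connection $b$ has a reflection symmetry.} We have $\psi(-\sigma)=\psi^*$ and $p(-\sigma)=\frac12(v-\psi')^*$, where the right--hand sides are taken at $\sigma$. The action \eqref{wact} of $w$ then gives
\begin{equation}
-\Ad(w^{-1})\,b(-\sigma)=E-\tfrac12H\cot\sigma+\tfrac12(v-\psi')+\frac{e^{\ad\psi}F}{4\sin^2\sigma}\,.
\end{equation}
Applying $\Ad(Q^{-1})$ and adding $Q^{-1}Q'=H\cot\sigma+\psi'$, we recover $b(\sigma)$.

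Let $\gamma$ be a solution of $\gamma^{-1}\gamma'=b^u$ on the real line, and put $\hat\gamma=\gamma u^{-1}$. We have just shown that $\hat\gamma(\sigma)$ and $\hat\gamma(-\sigma)\,wQ(\sigma)$ solve the same equation. Therefore
\begin{equation}\label{refl}
\hat\gamma(\sigma)=C\,\hat\gamma(-\sigma)\,w\,Q(\sigma)\,,\qquad 0<\sigma<\pi\,,
\end{equation}
for some constant group element $C$.

\item \emph{The monodromy is $M$.} Using $u(-\sigma)=u(\sigma)^{-1}$ and \eqref{sl2id}, we rewrite \eqref{refl} as
\begin{equation}
\gamma(\sigma)=C\,\gamma(-\sigma)\,u\,w\,Q\,u=C\,\gamma(-\sigma)\,e^{2\sigma a_0}\,e^{\check\psi(\sigma)}\,.
\end{equation}
By \eqref{orders}, $\check\psi$ vanishes at $\sigma=0,\pi$. The limit $\sigma\to0$ gives $C=1$, and the limit $\sigma\to\pi$ gives $\gamma(\pi)=\gamma(-\pi)M$. Periodic gauge transformations preserve the monodromy, so $J(\psi,v)\in\cP$.

\item \emph{The Cauchy data are reproduced.} By step 1, $\hat\gamma=g\nu$, where $g$ solves \eqref{DS} for $\cW=J(\psi,v)$ and $\nu(\sigma)\in N_+$. Equation \eqref{refl} with $C=1$ becomes
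\begin{equation}
U(0,\sigma)=\nu(-\sigma)\,w\,Q(\sigma)\,\nu(\sigma)^{-1}\,.
\end{equation}
This is the Gauss decomposition \eqref{UQ}. So the field \eqref{psi} equals the given $\psi$ at $t=0$, and the frame \eqref{ghat} equals $\hat\gamma$ there. It follows that $L_x-L_y=b$ at $t=0$. Comparing the $\fh$ components, we get $\dot\psi=v$.
\end{enumerate}

\subsection{Global equivalence}\label{s:global}

We can now prove the theorem. The set $\cR$ contains $\cW_0$. It is open by Section \ref{s:bdry} and closed by Section \ref{s:energy}, so $\cP_0\subset\cR$.

Let $\cW\in\cR$, and let $(\psi,\dot\psi)$ be its Cauchy data at $t=0$. The connection \eqref{b} built from these data is $N_+$ gauge equivalent to $F+\cW$ for $\sin\sigma\neq0$. The Drinfeld--Sokolov form is unique on any interval, so $J(\psi,\dot\psi)=\cW$ away from $\sigma=0,\pi$. By continuity this holds everywhere. Hence $\cR\subset J(\cX\times\cX)$.

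Finally, $J(\cX\times\cX)$ is a connected subset of $\cP$ that contains $\cW_0$, so it lies in $\cP_0$. The three inclusions give
\begin{equation}
\cP_0=\cR=J(\cX\times\cX)\,.
\end{equation}
For $\cW\in\cP\setminus\cP_0$, some $f_i$ must vanish inside the strip, because $f_i=1$ on its boundary. This proves (i).\footnote{For $sl(N,\mathbb R)$, regularity is the convexity of a closed curve in $\mathbb{RP}^{N-1}$. The connected components of the space of such curves were studied in \cite{Shapiro,Anisov}. We do not use these results.}

By step 4 and the argument just given, $J$ and the Cauchy data map are mutually inverse. Both are continuous, and both take smooth families to smooth families. In particular, any data in $\cX\times\cX$ give a normalizable solution for all times, and by \eqref{per} this solution has period $2\pi$ in $t$.

To finish (ii), we show that the data determine a normalizable solution uniquely. Let $\Delta$ be the difference of two such solutions with the same data. Both are $O(\sin^2\sigma)$, so on a bounded time interval \eqref{toda} gives
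\begin{equation}
\ddot\Delta-\Delta''+\frac{\cM\Delta}{\sin^2\sigma}=O(|\Delta|)\,,
\end{equation}
where $\cM\geqslant2$ is the mass matrix \eqref{mass}. The integral $I=\int_0^\pi d\sigma\big(|\dot\Delta|^2+|\Delta'|^2+\ip{\Delta}{\cM\Delta}/\sin^2\sigma\big)$ then obeys $|\dot I|\leqslant\text{const}\cdot I$. Since $I(0)=0$, we get $\Delta=0$.

Part (iii) now follows from \eqref{energy}, \eqref{Om2} and \eqref{diff}. Part (iv) follows from \eqref{bdry} and Section \ref{s:KK}. The theorem is proved.

Parts (iii) and (iv) also show that the boundary values of the Toda fields obey the Poisson brackets of the classical $W$--algebra of $\fg$. This is the classical counterpart, for every $\fg$, of the relation between correlators proposed in \cite{Ouyang,BT,BL}.

\subsection{Klein--Gordon and Proca form}\label{s:KGP}

Put $\varphi=\frac12(\psi+\tilde\psi)$ and $\chi=\frac12(\psi-\tilde\psi)$. Introduce an $\fh$--valued vector field $A_\mu$ and expand its field strength as $\cF\equiv\epsilon^{\mu\nu}\nabla_\mu A_\nu=\sum_ir_i\cF_iH_i$. Consider the first--order action
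\begin{equation}\label{first}
S=\frac{k}{2\pi}\int d\mu_2\Big\{-\tfrac12|\nabla\varphi|^2-\tfrac12\ip{A_\mu}{A^\mu}+\sum_ic_i\Big[\cF_i\,\alpha_i(\chi)-e^{-\alpha_i(\varphi)}\cosh\alpha_i(\chi)+1-\alpha_i(\varphi)\Big]\Big\}\,,
\end{equation}
where $|\nabla\varphi|^2=\ip{\nabla_\mu\varphi}{\nabla^\mu\varphi}$.

The terms with $\cF_i$ add up to $\ip\chi\cF$. After an integration by parts, $A_\mu$ is auxiliary, with EOM $A_\mu=\epsilon_\mu{}^\nu\dd_\nu\chi$, that is $A=\star d\chi$. Substituting it back gives $S_T[\psi]+S_T[\tilde\psi]$.

The field $\chi$ is auxiliary as well. Its EOM is $\sinh\alpha_i(\chi)=e^{\alpha_i(\varphi)}\cF_i$, and this has exactly one solution for all values of $\varphi$ and $\cF_i$. Eliminating $\chi$, we obtain the equivalent action
\begin{equation}\label{KGP}
\begin{aligned}
S=\frac{k}{2\pi}\int d\mu_2\Big\{&-\tfrac12|\nabla\varphi|^2-\tfrac12\ip{A_\mu}{A^\mu}\\
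&+\sum_ic_i\Big[\cF_i\arcsinh\big(e^{\alpha_i(\varphi)}\cF_i\big)-\sqrt{e^{-2\alpha_i(\varphi)}+\cF_i^2}+1-\alpha_i(\varphi)\Big]\Big\}\,.
\end{aligned}
\end{equation}
It contains the interactions of the Klein--Gordon and Proca fields to all orders.

\subsection{Free limit}\label{s:free}

At quadratic order the sum in \eqref{KGP} equals $\frac12\ip{\cF}{\cM^{-1}\cF}-\frac12\ip{\varphi}{\cM\varphi}$. By \eqref{mass} and the relation $R_{\mu\nu}=-g_{\mu\nu}$ in AdS$_2$, the EOM become
\begin{equation}
\big[\Box-s(s-1)\big]\varphi_s=0\,,\qquad \big[\Box-\big(s(s-1)-1\big)\big]A^\mu_s=0\,,\qquad \nabla_\mu A_s^\mu=0\,.
\end{equation}
These are the equations of \cite{AY,Yan}.

The fields themselves also agree. Expanding the frame $e=\frac12(\cA-\tilde\cA)$ of \eqref{KK} to first order gives $e=\bar e+\delta e$, with
\begin{equation}
\begin{aligned}
\bar e&=\frac{\cosh z}{2\sin\sigma}\,(F\,dx-E\,dy)+\tfrac12H\,dz\,,\\
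\delta e&=\frac{\sech z}{4\sin\sigma}\,\big([\varphi,F]\,dx+[\varphi,E]\,dy\big)+\tfrac12\,d(\varphi\tanh z)+\tfrac12A\,.
\end{aligned}
\end{equation}
The metric $2\ip{\bar e}{\bar e}/\ip EF$ is \eqref{metric}. The Fronsdal field $\Phi_{m(s)}$ is obtained from the spin--$s$ part of $\delta e$ by converting the frame indices with $\bar e$ and symmetrizing \cite{CFPT}.

Denote the $z$ direction by $\bullet$. Since $\bar e_z=H/2$, the part of $\delta e$ with all frame indices equal to $\bullet$ is its $\fh$ component. The parts with exactly one frame index along the slice lie in $\fg_{\pm1}$, and they are absent from $\delta e_z$. Up to a common normalization, we therefore have
\begin{equation}
\Phi^{\bullet(s)}=\sech^2z\;\varphi_s\,,\qquad
\Phi^{\mu\bullet(s-1)}=\frac1s\,\sech^2z\,\big(A_s^\mu+\tanh z\,\nabla^\mu\varphi_s\big)\,.
\end{equation}
The basis functions of \cite{Yan} are $P^1_0\propto\sech^2z$ and $P^1_1\propto\sech^2z\tanh z$. So $\varphi_s$ and $A^\mu_s$ are the lowest scalar and vector modes found there. The term with $\tanh z$ is one of the Stueckelberg modes that are gauged away in that paper.

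Thus the finite Kaluza--Klein spectrum of the Fronsdal theory persists in the interacting theory. In the whole vacuum sector, AdS$_3$ higher--spin gravity is the AdS$_2$ theory \eqref{KGP}, with one Klein--Gordon field and one Proca field for each spin.

\appendix

\section{Conventions and notation}\label{a:conv}

\paragraph{AdS$_2$ geometry.} The measure is $d\mu_2=dt\,d\sigma/\sin^2\sigma$, and $\epsilon_{t\sigma}=1/\sin^2\sigma$. A dot denotes $\dd_t$. A prime denotes $\dd_\sigma$, or the derivative of a function of one variable. We have $\dd_x=\frac12(\dd_t+\dd_\sigma)$ and $\dd_y=\frac12(\dd_t-\dd_\sigma)$.

\paragraph{Lie algebra.} Let $E_i,F_i,H_i$ be Chevalley generators of $\fg=\fn_-\oplus\fh\oplus\fn_+$, and let $\fb_\pm=\fh\oplus\fn_\pm$. The invariant form $\ip\cdot\cdot$ is positive on $\fh$, where it defines the norm $|\cdot|$. For $sl(N,\mathbb R)$ it is the trace form. The principal triple is
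\begin{equation}
H=\sum_ir_iH_i\,,\qquad E=\sum_ir_iE_i\,,\qquad F=\sum_iF_i\,,
\end{equation}
where the positive integers $r_i=\omega_i(H)$ are fixed by $\alpha_i(H)=2$. It obeys $[E,F]=H$, $[H,E]=2E$ and $[H,F]=-2F$. We set $c_i=r_i\ip{E_i}{F_i}$, so that $c_i=r_i=i(N-i)$ for $sl(N,\mathbb R)$. With this choice,
\begin{equation}\label{gradV}
V(\psi)=\ip{F}{(e^{-\ad\psi}-1+\ad\psi)E}\,,\qquad
\grad V=\sum_ir_i\big(1-e^{-\alpha_i(\psi)}\big)H_i=H-[e^{-\ad\psi}E,F]\,.
\end{equation}

Let $\fg_m$ be the eigenspace of $\ad H$ with eigenvalue $2m$. Under the triple, $\fg=\bigoplus_s\fg_{(s)}$, where $\fg_{(s)}$ is the sum of the irreducible components of dimension $2s-1$. The numbers $s-1\geqslant1$ are the exponents of $\fg$ \cite{Kostant}. A subscript $s$ denotes the projection on $\fg_{(s)}$, and $\fh_s=\fh\cap\fg_{(s)}$. The Hessian of $V$ at zero is given by the $sl(2)$ Casimir operator,
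\begin{equation}\label{mass}
\cM=\ad F\,\ad E\big|_\fh\,,\qquad \cM\big|_{\fh_s}=s(s-1)\,.
\end{equation}

\paragraph{Group elements.} Let $G$ be the group of real points of the simply connected complex group of $\fg$. The triple defines a homomorphism from $SL(2,\mathbb R)$ to $G$. We denote by $a^H$, $w$ and $M=w^2$ the images of $\mathrm{diag}(a,a^{-1})$, $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $-1$. Then
\begin{equation}\label{wact}
\Ad(w^{\pm1})E=-F\,,\qquad \Ad(w^{\pm1})F=-E\,,\qquad \Ad(w^{\pm1})\psi=-\psi^*\quad(\psi\in\fh)\,,
\end{equation}
where $\psi^*=\sum_s(-1)^s\psi_s$. Equations \eqref{gradV} and \eqref{wact} imply $V(\psi^*)=V(\psi)$. The automorphism $\Theta$ acts on $\fg_m$ as $(-1)^m$, and $\vartheta=\Theta\circ\Ad(w^{-1})$. Multiplying $2\times2$ matrices gives
\begin{equation}\label{sl2id}
e^{2\sigma a_0}=u\,w\,(2\sin\sigma)^H\,u\,,\quad u=e^{\frac12\cot\sigma\,E}\,,\qquad\quad
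e^{2F}=e^{E/2}\,w\,2^H\,e^{E/2}\,.
\end{equation}

\paragraph{Gauss decomposition.} Let $|\omega_i\rangle$ be the highest weight vector of the $i$--th fundamental representation, and let $\langle\omega_i|$ be its dual. We define
\begin{equation}\label{tau}
\tau_i(U)=\langle\omega_i|\,w^{-1}U\,|\omega_i\rangle\,.
\end{equation}
An element $U\in G$ can be written as
\begin{equation}\label{gauss}
U=n_1\,w\,Q\,n_2\,,\qquad n_1,n_2\in N_+=\exp\fn_+\,,
\end{equation}
with $Q$ in the Cartan subgroup, if and only if all $\tau_i(U)\neq0$. The factors are then unique and depend smoothly on $U$, and $Q|\omega_i\rangle=\tau_i(U)|\omega_i\rangle$. See e.g. \cite{FZ}.

\paragraph{Drinfeld--Sokolov lemma \cite{DS}.} Let $b$ be a smooth function on an interval or on a circle, with values in $F+\fb_+$. There is a unique $N_+$--valued function $n$ such that $n^{-1}bn+n^{-1}n'=F+\cW$ with $[E,\cW]=0$. Both $\log n$ and $\cW$ are polynomials in $b$ and its derivatives.

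\section{Expansion near the AdS$_2$ boundary}\label{a:exp}

Here we prove \eqref{bdry}. We fix $t$ and work with Taylor series in $\sigma$. Let $\fL$ be the space of $\fg$--valued series $Z$ with $Z_s=O(\sigma^s)$ for every $s$. By the Clebsch--Gordan rule, $[\fg_{(s_1)},\fg_{(s_2)}]$ has components only with $s\leqslant s_1+s_2-1$. Therefore
\begin{equation}\label{LL}
[\fL,\fL]\subset\sigma\fL\,.
\end{equation}
The space $\fL$ is also preserved by $SL(2,\mathbb R)$ and by the projections on $\fn_\pm$ and $\fh$.

The perturbation of $F$ in \eqref{Uhat} belongs to $\fL$. We pass to the interaction picture with respect to $F$ and apply the Magnus expansion. By \eqref{LL}, all its commutator terms lie in $\sigma\fL$. Together with \eqref{sl2id}, this gives
\begin{equation}
\widehat U=e^{E/2}\,w\,2^H\,e^{Z}\,e^{E/2}\,,\qquad
Z\equiv\sum_s\sigma^s\int_{-1}^1d\ell\;\Ad\big(e^{E/2}e^{(\ell-1)F}\big)\cW_s(t)\pmod{\sigma\fL}\,.
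\end{equation}
Next we write $e^Z=e^{Z^-}e^{Z^0}e^{Z^+}$ with $Z^\pm\in\fn_\pm$ and $Z^0\in\fh$, solving the Baker--Campbell--Hausdorff relation order by order in $\sigma$. By \eqref{LL}, all three series lie in $\fL$, and $Z^0$ equals the $\fh$ component of $Z$ modulo $\sigma\fL$. It follows that $\tau_i(\widehat U)=2^{r_i}e^{\omega_i(Z^0)}$, so
\begin{equation}\label{psiZ}
\psi=Z^0+H\log\frac{\sigma}{\sin\sigma}\ \in\ \fL\,.
\end{equation}

It remains to compute the leading coefficient. Put $j=s-1$. The highest weight vector $\cW_s$ transforms as the $2j$--th symmetric power of the spinor $(1,0)$. The element $e^{E/2}e^{(\ell-1)F}$ maps this spinor to $\big(\frac12(\ell+1),\,\ell-1\big)$. Hence the $\fh$ component of the integrand is
\begin{equation}
\frac1{j!}\Big(\frac{\ell^2-1}{2}\Big)^j(\ad F)^j\,\cW_s(t)\,.
\end{equation}
Using $\int_{-1}^1(1-\ell^2)^jd\ell=2^{2j+1}(j!)^2/(2j+1)!$, we obtain the term with $\cW$ in \eqref{bdry}. The logarithm in \eqref{psiZ} equals $\frac16\sigma^2H+O(\sigma^4)$, which is the term with $\cW_0$. The order $\sigma^{s+1}$ is absent by parity.

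\section{The spin--2 and spin--3 cases}\label{a:ex}

\paragraph{Einstein gravity.} For $\fg=sl(2,\mathbb R)$ we write the fields as $\varphi H$ and $\chi H$, with scalar $\varphi$ and $\chi$. The EOM are
\begin{equation}\label{eom2}
\Box\varphi=1-e^{-2\varphi}\cosh2\chi\,,\qquad \Box\chi=e^{-2\varphi}\sinh2\chi\,.
\end{equation}
With $Z=z+\zeta\varphi$ and $A=\star d\chi$, the frame of \eqref{KK} is
\begin{equation}
e=\frac{e^{-\varphi}}{2\sin\sigma}\Big(e^{\zeta\chi}\cosh(Z-\chi)\,F\,dx-e^{-\zeta\chi}\cosh(Z+\chi)\,E\,dy\Big)+\tfrac12H\,(dZ+A)\,.
\end{equation}
The metric $2\ip ee$ takes the Kaluza--Klein form
\begin{equation}
ds^2=e^{-2\varphi}\big(\cosh^2Z+\sinh^2\chi\big)\,ds^2(\text{AdS}_2)+(dZ+A)^2\,.
\end{equation}
The flatness of \eqref{KK} does not depend on the profile $\zeta$. Setting $\zeta=0$ shows that $Z$ may be used as the slicing coordinate. In this coordinate the metric is nondegenerate, and it solves the Einstein equations for every solution of \eqref{eom2}.

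\paragraph{Spin--3 gravity.} For $\fg=sl(3,\mathbb R)$ we write $\psi=\phi_2(H_1+H_2)+\phi_3(H_1-H_2)$. Then \eqref{ST} becomes
\begin{equation}
S_T=-\frac{k}{4\pi}\int d\mu_2\Big[(\nabla\phi_2)^2+3(\nabla\phi_3)^2+4\big(e^{-\phi_2}\cosh3\phi_3-1+\phi_2\big)\Big]\,.
\end{equation}
The squared masses are $2$ and $6$, as required for $s=2$ and $s=3$. Two copies of this action describe the whole vacuum sector of the spin--3 field coupled to gravity.

\begin{thebibliography}{99}

\bibitem{AV} A.~Artsukevich and M.~Vasiliev, \emph{On dimensional degression in AdS(d)}, arXiv:0810.2065.

\bibitem{AY} K.~Alkalaev and A.~Yan, \emph{AdS$_3$/AdS$_2$ degression of massless particles}, arXiv:2105.05722.

\bibitem{Yan} A.~Yan, \emph{AdS$_3$/AdS$_2$ degression of Fronsdal fields}, arXiv:2205.05665.

\bibitem{Blencowe} M.~Blencowe, \emph{A consistent interacting massless higher spin field theory in $D=2+1$}, Class. Quant. Grav. \textbf{6} (1989) 443.

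\bibitem{CFPT} A.~Campoleoni, S.~Fredenhagen, S.~Pfenninger and S.~Theisen, \emph{Asymptotic symmetries of three-dimensional gravity coupled to higher-spin fields}, arXiv:1008.4744.

\bibitem{HR} M.~Henneaux and S.-J.~Rey, \emph{Nonlinear $W_\infty$ as asymptotic symmetry of three-dimensional higher spin anti-de Sitter gravity}, arXiv:1008.4579.

\bibitem{CFP} A.~Campoleoni, S.~Fredenhagen and S.~Pfenninger, \emph{Asymptotic W-symmetries in three-dimensional higher-spin gauge theories}, arXiv:1107.0290.

\bibitem{LS} A.~Leznov and M.~Saveliev, \emph{Representation of zero curvature for the system of nonlinear partial differential equations $x_{\alpha,z\bar z}=\exp(kx)_\alpha$ and its integrability}, Lett. Math. Phys. \textbf{3} (1979) 489.

\bibitem{BFOFW} J.~Balog, L.~Feh\'er, L.~O'Raifeartaigh, P.~Forg\'acs and A.~Wipf, \emph{Toda theory and W-algebra from a gauged WZNW point of view}, Annals Phys. \textbf{203} (1990) 76.

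\bibitem{CHvD} O.~Coussaert, M.~Henneaux and P.~van Driel, \emph{The asymptotic dynamics of three-dimensional Einstein gravity with a negative cosmological constant}, arXiv:gr-qc/9506019.

\bibitem{dBCHJK} J.~de Boer, A.~Castro, E.~Hijano, J.~Jottar and P.~Kraus, \emph{Higher spin entanglement and $W_N$ conformal blocks}, arXiv:1412.7520.

\bibitem{HMR} M.~Henneaux, W.~Merbis and A.~Ranjbar, \emph{Asymptotic dynamics of AdS$_3$ gravity with two asymptotic regions}, arXiv:1912.09465.

\bibitem{dBHHM} J.~de Boer, F.~Haehl, M.~Heller and R.~Myers, \emph{Entanglement, holography and causal diamonds}, arXiv:1606.03307.

\bibitem{HRV} O.~Hul\'ik, J.~Raeymaekers and O.~Vasilakis, \emph{Multi-centered higher spin solutions from $W_N$ conformal blocks}, arXiv:1809.01387.

\bibitem{Ouyang} H.~Ouyang, \emph{Holographic four-point functions in Toda field theories in AdS$_2$}, arXiv:1902.10536.

\bibitem{BT} M.~Beccaria and A.~Tseytlin, \emph{On boundary correlators in Liouville theory on AdS$_2$}, arXiv:1904.12753.

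\bibitem{BL} M.~Beccaria and G.~Landolfi, \emph{Toda theory in AdS$_2$ and $\mathcal WA_n$-algebra structure of boundary correlators}, arXiv:1906.06485.

\bibitem{DJ} H.~Dorn and G.~Jorjadze, \emph{Boundary Liouville theory: Hamiltonian description and quantization}, SIGMA \textbf{3} (2007) 012, arXiv:hep-th/0610197.

\bibitem{Mertens} T.~Mertens, \emph{The Schwarzian theory -- origins}, arXiv:1801.09605.

\bibitem{BFP} J.~Balog, L.~Feh\'er and L.~Palla, \emph{Coadjoint orbits of the Virasoro algebra and the global Liouville equation}, arXiv:hep-th/9703045.

\bibitem{Shapiro} M.~Shapiro, \emph{Topology of the space of nondegenerate curves}, Russian Acad. Sci. Izv. Math. \textbf{43} (1994) 291.

\bibitem{Anisov} S.~Anisov, \emph{Convex curves in $\mathbb{RP}^n$}, Proc. Steklov Inst. Math. \textbf{221} (1998) 3.

\bibitem{Kostant} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959) 973.

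\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999) 335.

\bibitem{DS} V.~Drinfeld and V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Sov. Math. \textbf{30} (1985) 1975.

\end{thebibliography}

\end{document}
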